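\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Setup}[Theorem]{Setup}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Quot}{{\rm Quot}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\T}{\{t\}}
\newcommand{\rembox}{\hfill$\blacksquare$}
\newcommand{\proofpart}[2]{\par\medskip\noindent{\sc Part #1. #2}\par\nopagebreak\noindent\ignorespaces}
\numberwithin{equation}{Theorem}

\begin{document}

\title{A short solution of split embedding problems\\ over the open arithmetic disc}
\author{Claude}
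\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a number field, and let $E$ be the quotient field of the ring of power series over $\mathcal{O}_K$ that converge on the open unit disc under all complex embeddings. Fehm and Paran showed that every $t$-unramified finite split embedding problem over $E$ has a $K$-regular solution. We give a short elementary proof, in which generators of the solution field are obtained from one recursion on coefficients. Combining the same construction with Riemann's existence theorem, we then show that the condition on ramification can be dropped.
\end{abstract}

\section{Introduction}

The inverse Galois problem over $\Q(t)$ becomes accessible if one replaces $\Z[t]$ by a suitable ring of power series. Harbater \cite{Har84,Har88} did this with the ring $\Z\T$ of integer power series that converge on the open unit disc, and realized all finite groups over its quotient field by patching cyclic extensions. Poineau \cite{Poi10} gave a second proof, using Berkovich spaces, which applies to the analogous ring $\mathcal{O}_K\T$ for any number field $K$ (Notation \ref{rings}).

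One can ask for more, namely to enlarge a given Galois extension of $E=\Quot(\mathcal{O}_K\T)$ in a prescribed way. Let $L/E$ be a finite Galois extension whose group $\Gamma$ acts on a finite group $H$. The projection $\Gamma\ltimes H\to\Gamma$ is then called a {\em finite split embedding problem} (FSEP) over $E$. It is {\em $t$-unramified} if the $t$-adic valuation of $E$ is unramified in $L$. A {\em solution} is a Galois extension $F\supseteq L$ of $E$ with an isomorphism $\Gal(F/E)\cong\Gamma\ltimes H$ that turns restriction to $L$ into the projection. The solution is {\em $K$-regular} if every element of $F$ that is algebraic over $K$ lies in $L$.

For closed discs of radius $r<1$, Fehm and Paran \cite{FP11} solved all FSEPs by proving that the corresponding fields are ample, so that the results of Pop \cite{Pop96} apply. For the open unit disc they needed a different method, and obtained the following result \cite[Main Theorem and Theorem 6.7]{FP14}.

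\begin{MainTheorem}
For every number field $K$, every $t$-unramified FSEP over $\Quot(\mathcal{O}_K\T)$ has a $K$-regular solution.
\end{MainTheorem}

Their proof, the only one we know of, verifies the axioms of algebraic patching \cite{HV96,HJ98}. It constructs a system of analytic fields with a Galois action, a Weierstrass division for the underlying rings, a factorization of invertible matrices over these fields by means of infinite products, and cyclic extensions generated by convergent series.

The aim of this note is a direct proof. Its mechanism can be seen for $K=\Q$ and a group of order two. Let $p$ be a prime number and $u=\sqrt{1-t/p}\in\Q_p[[t]]$. One can choose the coefficients of a series $y=1+y_1t+\ldots$ successively in $\Z[\frac1p]\cap[0,1)$ so that $y/u\in\Z_p[[t]]$. Then $py^2=(p-t)(y/u)^2$ has integer coefficients and converges on the open unit disc. Hence $y^2\in E$, whereas $y\notin E$ because $u\notin\Quot(\Z_p[[t]])$.

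In general we run this recursion in the group ring of $\Gamma\ltimes H$, at several primes at once (Lemma \ref{round}). The square root is replaced by the resolvend of a normal basis, and squaring by the invariant polynomials of the group (Proposition \ref{patch}). The recursion takes the place of matrix factorization, and it needs no estimates. No Weierstrass division is needed, since at each of the chosen primes we only handle integral elements. The cyclic extensions need not converge in the complex sense. Finally, we never extend the base field $E$, so there is no Galois action on patching data to keep track of. The complete proof occupies Sections \ref{secrings}--\ref{secsol} and quotes only textbook algebra and number theory.

Proposition \ref{patch} makes no assumption on ramification. In Section \ref{secram}, which is not needed for the Main Theorem, we combine it with Riemann's existence theorem to show that {\em every} FSEP over $E$ has a $K$-regular solution. This removes the constraint discussed at the end of \cite{FP14}.

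Several ideas come from earlier work. Placing cyclic extensions at different primes is Harbater's strategy, and Poineau already chooses these places so that the required roots of unity exist locally. Rounding of coefficients is used in \cite{Har84}, and Lemma \ref{round} is a variant of the scalar recursion in \cite[Proposition 2.8]{FP14}. Lemma \ref{eis} is a form of Eisenstein's theorem on algebraic power series, cf.~\cite[Proposition 5.3]{FP14}. Resolvends are a standard tool in McCulloh's work on Galois module structure, see \cite[\S2]{AM18}. The passage in Section \ref{secram} from a cover of the line to a two-dimensional local ring is modeled on the blow-up argument of Harbater and Stevenson \cite{HS05}.

\section{Rings of power series}\label{secrings}

Throughout, $K$ is a number field and $R=\mathcal{O}_K$. A prime of $K$ is a maximal ideal of $R$. This section contains the two facts on power series that we need.

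\subsection{Convergent series and bounded series}

\begin{Notation}\label{rings}
For a subring $A$ of $K$, let $A\T$ be the ring of those series in $A[[t]]$ that converge on the open unit disc under every embedding $K\to\C$. Put $E=\Quot(R\T)$. Since $K(t)\subseteq E\subseteq K((t))$, the $t$-adic completion of $E$ is $K((t))$.

For a prime $\frp$ of $K$, let $R_\frp$ and $K_\frp$ be the completions of $R$ and $K$ at $\frp$, and let $\pi\in R$ be a uniformizer at $\frp$. Put
$$
 D_\frp=R_\frp[[t]][\tfrac1{\pi t}],\qquad E_\frp=\Quot(D_\frp).
$$
Thus $D_\frp$ consists of the Laurent series over $K_\frp$ with bounded coefficients. As a localization of the regular local ring $R_\frp[[t]]$ it is factorial, hence integrally closed. We have $R\T\subseteq D_\frp$ and $E\subseteq E_\frp\subseteq K_\frp((t))$.

For a finite set $S$ of primes, $R_S$ is the ring of elements of $K$ that are integral at all primes outside $S$. The group ring of a finite group $G$ over a ring $A$ is denoted by $A[G]$.
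\rembox
\end{Notation}

\begin{Lemma}\label{round}
Let $G$ be a finite group, $S$ a finite set of primes of $K$, and $m_\frp\in K_\frp((t))[G]^\times$ for $\frp\in S$. Then there exists $y\in 1+tR_S\T[G]$ such that $ym_\frp\in D_\frp[G]$ for all $\frp\in S$.
\end{Lemma}

\begin{proof}
Fix an integral basis of $K$, and let $B$ be the set of elements of $R_S$ whose coordinates in this basis lie in $[0,1)$. Then $B$ is bounded under every embedding $K\to\C$, and $R_S=B+R$. By the Chinese remainder theorem, $R_S$ maps onto $\prod_{\frp\in S}K_\frp/R_\frp$. Hence so does $B$.

View $m_\frp$ as a Laurent series with coefficients in $K_\frp[G]$. If $a_\frp$ is a sufficiently long partial sum of $m_\frp$, then $a_\frp m_\frp^{-1}=1+(a_\frp-m_\frp)m_\frp^{-1}$ is a power series with constant term $1$. So is its inverse $w_\frp=\sum_n w_{\frp,n}t^n$, and $m_\frp=w_\frp a_\frp$. The Laurent polynomial $a_\frp$ lies in $D_\frp[G]$, so it suffices to achieve $yw_\frp\in R_\frp[[t]][G]$.

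For $y=\sum_n y_nt^n$, the coefficient of $t^n$ in $yw_\frp$ is
$$
 y_n+\sum_{i<n}y_iw_{\frp,n-i}.
$$
Put $y_0=1$. Given $y_0,\dots,y_{n-1}$, use the first paragraph to choose $y_n\in\sum_{g\in G}Bg$ such that this coefficient lies in $R_\frp[G]$ for all $\frp\in S$. Since $B$ is bounded, $y\in 1+tR_S\T[G]$.
\end{proof}

\subsection{Algebraic series}

\begin{Lemma}\label{eis}
Let $K'$ be a number field with ring of integers $R'$, and let $\theta\in K'[[t]]$ be algebraic over $\Quot(R'[[t]])$. Then $\theta\in R'[\frac1a][[t]]$ for some positive integer $a$.
\end{Lemma}

\begin{proof}
Choose $P\in R'[[t]][X]$ with $P(\theta)=0\neq P'(\theta)$, and let $ct^r$ be the lowest term of $P'(\theta)$. Write $\theta=\sum_i a_it^i$ and $\theta_n=\sum_{i<n}a_it^i$. For $n>r$, Taylor expansion at $\theta$ gives
$$
 P(\theta_n)\equiv P'(\theta)(\theta_n-\theta)\equiv-ca_nt^{n+r}\pmod{t^{n+r+1}}.
$$
Hence $ca_n\in R'[a_0,\dots,a_{n-1}]$. By induction, all coefficients of $\theta$ lie in $R'[a_0,\dots,a_r,c^{-1}]$. Let $a$ be a common denominator of $a_0,\dots,a_r,c^{-1}$.
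\end{proof}

\section{Patching of resolvends}

We now show that a homomorphism from the absolute Galois group of $E$ to a finite group can be altered at will over finitely many of the fields $E_\frp$, as long as it is left unchanged over $K_\frp((t))$.

\begin{Setup}\label{setup}
Fix an algebraic closure $\Omega$ of $K((t))$, and for each prime $\frp$ an algebraic closure $\Omega_\frp$ of $K_\frp((t))$ that contains $\Omega$. For a subfield $N$ of one of these fields, let $\tilde N$ be its algebraic closure there, and $\Gal(N)=\Gal(\tilde N/N)$. There are restriction maps
$$
 \Gal(K_\frp((t)))\longrightarrow\Gal(E_\frp)\longrightarrow\Gal(E).
$$
We omit them from the notation, so that a homomorphism defined on one of these groups is also defined on the groups to its left. All such homomorphisms are understood to be continuous. Field automorphisms act on group rings coefficientwise.
\rembox
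\end{Setup}

\begin{Lemma}\label{res}
Let $A$ be a domain of characteristic $0$ with quotient field $N$, let $G$ be a finite group, and let $\phi\colon\Gal(N)\to G$ be a homomorphism. There exists $b\in\tilde N[G]^\times$, with coefficients integral over $A$, such that
$$
 \sigma(b)=b\,\phi(\sigma)\quad\mbox{for all }\sigma\in\Gal(N).
$$
\end{Lemma}

\begin{proof}
Let $N'$ be the fixed field of $\ker\phi$, and identify $\Delta=\Gal(N'/N)$ with a subgroup of $G$ via $\phi$. Let $\beta$ generate a normal basis of $N'/N$. After multiplication by a non-zero element of $A$, it is integral over $A$. Put $b=\sum_{\delta\in\Delta}\delta(\beta)\delta^{-1}$. For $\gamma\in\Delta$ we have
$$
 \gamma(b)=\sum_{\delta\in\Delta}\gamma\delta(\beta)\,\delta^{-1}=b\gamma.
$$
The matrix $(\gamma\delta(\beta))_{\gamma,\delta}$ is invertible, because the $\delta(\beta)$ form a basis of the separable extension $N'/N$. So the elements $b\gamma$ span the finite-dimensional algebra $N'[\Delta]$, and therefore $b$ is a unit.
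\end{proof}

We call such an element $b$ a {\bf resolvend} of $\phi$ over $A$.

\begin{Proposition}\label{patch}
Let $G$ be a finite group, $H$ a normal subgroup, and $S$ a finite set of primes of $K$. Let $\phi\colon\Gal(E)\to G$ and $\psi_\frp\colon\Gal(E_\frp)\to G$, $\frp\in S$, be homomorphisms such that for each $\frp\in S$:
\begin{enumerate}
\item[(i)] $\psi_\frp=\phi$ on $\Gal(K_\frp((t)))$;
\item[(ii)] $\psi_\frp\equiv\phi\pmod H$ on $\Gal(E_\frp)$.
\end{enumerate}
Then there exists a homomorphism $\psi\colon\Gal(E)\to G$ such that $\psi\equiv\phi\pmod H$, and $\psi=\psi_\frp$ on $\Gal(E_\frp)$ for each $\frp\in S$.
\end{Proposition}

\begin{proof}
Let $b$ be a resolvend of $\phi$ over $R\T$, and $b_\frp$ a resolvend of $\psi_\frp$ over $D_\frp$. By (i), the unit $m_\frp=bb_\frp^{-1}$ of $\Omega_\frp[G]$ is fixed by $\Gal(K_\frp((t)))$. So is its inverse, hence $m_\frp\in K_\frp((t))[G]^\times$. Take $y$ as in Lemma \ref{round}, let $\bar b$ be the image of $b$ in $\Omega[G/H]$, and put
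$$
 z=(yb,\ \bar b)\in\Omega[G]\times\Omega[G/H].
$$
Both components of $z$ are units, since $y\equiv1\pmod t$. The group $G$ acts on $\Omega[G]\times\Omega[G/H]$ by right multiplication, which permutes the $n=|G|+|G/H|$ coordinates. Let $f\in\Z[X_1,\dots,X_n]$ be invariant under these permutations. We first show that $f(z)\in E$.

\proofpart{A}{The invariants are bounded at each $\frp\in S$}
We have $yb=(ym_\frp)b_\frp$ with $ym_\frp\in D_\frp[G]$. Hence the coordinates of $z$ are integral over $D_\frp$, and, using (ii) for the second component,
\begin{equation}\label{local}
 \sigma(z)=z\,\psi_\frp(\sigma)\quad\mbox{for all }\sigma\in\Gal(E_\frp).
\end{equation}
Thus $f(z)$ lies in $E_\frp$ and is integral over $D_\frp$, so $f(z)\in D_\frp$.

\proofpart{B}{The invariants lie in $E$}
Let $Y=\sum_{g\in G}Y_gg$ with indeterminates $Y_g$, and consider the polynomial $q(Y)=f(Yb,\bar b)$ over $\tilde E$. Applying $\sigma\in\Gal(E)$ to the coefficients of $(Yb,\bar b)$ multiplies this pair on the right by $\phi(\sigma)$, and therefore leaves $q$ unchanged. So $q$ has coefficients in $E$. Let $0\neq d\in R\T$ be a common denominator of them. Then
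$$
 d\cdot f(z)=d\cdot q(y)\in R_S\T.
$$
By Part A, the coefficients of this series are $\frp$-adically bounded for each $\frp\in S$. Hence a positive integer multiple of it lies in $R\T$, and $f(z)\in E$.

\proofpart{C}{Definition of $\psi$}
Every coefficient of the Galois resolvent
$$
 \Phi(T,T_1,\dots,T_n)=\prod_{g\in G}\Big(T-\sum_{i=1}^n(zg)_iT_i\Big)
$$
has the form $f(z)$ with $f$ as above, and so lies in $E$. Setting $T_i=1$ and $T_j=0$ for $j\ne i$ shows that the coordinate $z_i$ is algebraic over $E$. Each $\sigma\in\Gal(E)$ permutes the linear factors of $\Phi$, so
$$
 \sigma(z)=z\,\psi(\sigma)
$$
for some $\psi(\sigma)\in G$, which is unique because $yb$ is a unit. From $\sigma\tau(z)=\sigma(z)\psi(\tau)=z\psi(\sigma)\psi(\tau)$ we see that $\psi$ is a homomorphism. Its kernel $\Gal(E(z_1,\dots,z_n))$ is open. In the second component we have $\bar b\,\psi(\sigma)=\sigma(\bar b)=\bar b\,\phi(\sigma)$, so $\psi\equiv\phi\pmod H$. By (\ref{local}), $\psi=\psi_\frp$ on $\Gal(E_\frp)$.
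\end{proof}

\section{Solution of unramified embedding problems}\label{secsol}

The Main Theorem follows by applying Proposition \ref{patch} to one Kummer extension for each element of the kernel.

\begin{Theorem}\label{main}
Every $t$-unramified FSEP over $E=\Quot(\mathcal{O}_K\T)$ has a $K$-regular solution.
\end{Theorem}

\begin{proof}
Let $G=\Gamma\ltimes H\to\Gamma=\Gal(L/E)$ be the problem, with $L\subseteq\Omega$. Let $\phi\colon\Gal(E)\to\Gamma\leq G$ be the restriction map, and put $k=|H|$.

\proofpart{A}{Choice of primes}
The extension $L\cdot K((t))$ of $K((t))$ is unramified, so $L\subseteq K'((t))$ for a finite Galois extension $K'$ of $K$. We may assume that $K'$ contains the $k$-th roots of unity. Write $L=E(\theta)$ with $\theta\in K'[[t]]$, and let $a$ be as in Lemma \ref{eis}.

Infinitely many primes of $K$ split completely in $K'$ \cite[Lemma 13.3.1]{FJ08}. Among those that do not divide $a$, choose distinct primes $\frp_h$, $h\in H$, and let $S$ be the set of these. For $\frp\in S$ we have $K'\subseteq K_\frp$ and $\theta\in R_\frp[[t]]$. Thus $L\subseteq E_\frp$, that is, $\phi$ is trivial on $\Gal(E_\frp)$.

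\proofpart{B}{Cyclic extensions}
Let $\frp=\frp_h$, with uniformizer $\pi$. The binomial series gives $u\in K_\frp[[t]]$ with
$$
 u^k=1-\frac t\pi.
$$
Since $R_\frp[[t]]/(\pi-t)\cong R_\frp$, the element $\pi-t$ is prime in $R_\frp[[t]]$ and does not divide $\pi t$. So $1-t/\pi$ is a prime element of the factorial ring $D_\frp$. By Eisenstein's criterion and Kummer theory, $E_\frp(u)/E_\frp$ is cyclic of degree $k$. Sending a generator of its Galois group to $h$ defines a homomorphism $\psi_\frp\colon\Gal(E_\frp)\to G$ with image $\langle h\rangle\leq H$. It is trivial on $\Gal(K_\frp((t)))$, because $u\in K_\frp[[t]]$. By Part A, conditions (i) and (ii) of Proposition \ref{patch} hold.

\proofpart{C}{The solution}
Let $\psi$ be given by Proposition \ref{patch}, and let $F$ be the fixed field of its kernel. The image of $\psi$ contains $H$, and $\psi\equiv\phi\pmod H$. Hence $L\subseteq F$, and $\psi$ induces an isomorphism $\Gal(F/E)\to G$ that turns restriction to $L$ into the projection onto $\Gamma$.

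Suppose $x\in F$ is algebraic over $K$, and let $\frp\in S$. As $\psi$ is trivial on $\Gal(K_\frp((t)))$, we have $F\subseteq K_\frp((t))$, and therefore $x\in K_\frp\subseteq E_\frp$. So $x$ is fixed by the image of $\psi_\frp$. These images cover $H$, hence $x\in F^H=L$.
\end{proof}

\begin{Corollary}
Let $L_0/K$ be a finite Galois extension whose group acts on a finite group $H$. Then the induced FSEP $\Gal(EL_0/E)\ltimes H\to\Gal(EL_0/E)$ has a $K$-regular solution. In particular, every finite group is a Galois group over $E$.
\end{Corollary}

\begin{proof}
The problem is $t$-unramified, since $EL_0\subseteq L_0((t))$.
\end{proof}

\section{Solution of ramified embedding problems}\label{secram}

If $t$ ramifies in $L$, then $\phi$ is non-trivial on every $\Gal(E_\frp)$, and the Kummer extensions used above no longer satisfy the conditions of Proposition \ref{patch}. We replace them by a single extension at a single prime. For this we quote three classical results, in which $s$ denotes an $e$-th root of $t$.

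\begin{enumerate}
\item[(a)] {\em Puiseux's theorem}, cf.~\cite[Chapter IV, \S2]{Ser79}. Every finite extension of $K((t))$ is contained in $K'((s))$, for some $e\geq 1$ and some finite extension $K'$ of $K$.
\item[(b)] {\em Riemann's existence theorem} \cite[Theorem 2.13 and Chapter 7]{Vol96}. Let $g_0,\dots,g_r$ generate a finite group $G'$, let $e$ be the order of $g_0$, and let $\zeta\in\tilde K$ be a primitive $e$-th root of unity. Then $G'$ is the group of a Galois extension $N\subseteq\tilde K((s))$ of $\tilde K(t)$, unramified outside $t=0,1,\dots,r,\infty$, such that $g_i$ generates an inertia group over $t=i$, and $g_0$ is the restriction of the substitution $s\mapsto\zeta s$.
\item[(c)] {\em The Bertini--Noether theorem} \cite[Proposition 9.4.3]{FJ08}. An absolutely irreducible polynomial over a number field remains absolutely irreducible modulo all but finitely many primes.
\end{enumerate}

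\begin{Theorem}\label{all}
Every FSEP over $E=\Quot(\mathcal{O}_K\T)$ has a $K$-regular solution.
\end{Theorem}

\begin{proof}
Let $G=\Gamma\ltimes H$, $L$ and $\phi$ be as in the proof of Theorem \ref{main}. By (a), $L=E(\theta)$ with $\theta\in K'[[s]]$, where $s^e=t$ and $K'$ is a finite Galois extension of $K$ containing a primitive $e$-th root of unity $\zeta$. Let $\rho$ denote the substitution $s\mapsto\zeta s$, and put $\gamma=\rho|_L\in\Gamma$. Let $\rho$ act on $H$ as $\gamma$ does, and put $G'=\langle\rho\rangle\ltimes H$, a group of order $e|H|$. Then $\rho^jh\mapsto\gamma^jh$ is a homomorphism $G'\to G$.

\proofpart{A}{A cover of the line}
Apply (b) to $G'$, with $g_0=\rho$ and with $g_1,\dots,g_r$ the elements of $H$. The extension $N^H/\tilde K(t)$ is cyclic of degree $e$ and unramified outside $0,\infty$, so $N^H=\tilde K(s)$. Write $N=\tilde K(s,\eta)$ with $\eta\in\tilde K[[s]]$ integral over $\tilde K[s]$. Its minimal polynomial $P(s,X)\in\tilde K[s,X]$ is irreducible, and monic of degree $|H|$ in $X$.

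Enlarge $K'$ so that $P\in K'[s,X]$ and $g(\eta)\in K'(s,\eta)$ for all $g\in G'$. As a root of $P$, the series $\eta$ has a finite orbit under the coefficientwise action of $\Gal(K')$. So after a further enlargement, $\eta\in K'[[s]]$. Now $N'=K'(s,\eta)$ is a Galois extension of $K'(t)$ with group $G'$, contained in $K'((s))$.

\proofpart{B}{A local extension}
By Lemma \ref{eis} (in the variable $s$) and by (c), there is a prime $\frp$ of $K$, completely split in $K'$, such that $\theta\in R_\frp[[s]]$, $P\in R_\frp[s,X]$, and the reduction of $P$ is irreducible over $\kappa=R/\frp$. In particular, $L\subseteq E_\frp(s)$.

Let $\pi\in R$ be a uniformizer at $\frp$, and let $\lambda$ be the automorphism $s\mapsto s/\pi$ of $K'((s))$. It preserves $K'(t)$ and commutes with $\rho$. So
$$
 F_\frp=E_\frp\cdot\lambda(N')=E_\frp(s,\lambda(\eta))\subseteq K_\frp((s))
$$
is Galois over $E_\frp$, and $\sigma\mapsto(\lambda^{-1}\sigma\lambda)|_{N'}$ embeds $\Gal(F_\frp/E_\frp)$ into $G'$.

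Consider the valuation of $E_\frp(s)=\Quot(R_\frp[[s]])$ defined by the powers of the maximal ideal $(\pi,s)$. Its residue field is the rational function field over $\kappa$ in the residue of $s/\pi$. Hence the monic polynomial $P(s/\pi,X)$ has irreducible reduction, and so is irreducible over $E_\frp(s)$. Since it vanishes at $\lambda(\eta)$, we get $[F_\frp:E_\frp]=e|H|$. We may thus identify $\Gal(F_\frp/E_\frp)$ with $G'$. Then $H$ fixes $E_\frp(s)$, and $\rho$ still acts by the substitution $s\mapsto\zeta s$.

\proofpart{C}{The solution}
Let $\psi_\frp$ be the composite $\Gal(E_\frp)\to G'\to G$. Its image contains $H$. If $\sigma\in\Gal(E_\frp)$ restricts to $\rho^jh$ on $F_\frp$, then $\psi_\frp(\sigma)=\gamma^jh$, while $\phi(\sigma)=\gamma^j$ because $L\subseteq E_\frp(s)$. If $\sigma$ comes from $\Gal(K_\frp((t)))$, then it acts on $K_\frp((s))$ as a power of $\rho$, so $h=1$.

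Hence Proposition \ref{patch} applies with $S=\{\frp\}$. The resulting $\psi$ is congruent to $\phi$ modulo $H$ and its image contains $H$, so the fixed field $F$ of its kernel is a solution. Since $\psi$ is trivial on $\Gal(K_\frp((s)))$, we have $F\subseteq K_\frp((s))$. An element of $F$ that is algebraic over $K$ therefore lies in $K_\frp\subseteq E_\frp$. It is then fixed by the image of $\psi_\frp$, and so lies in $F^H=L$.
\end{proof}

D\`ebes and Deschamps \cite{DD97} conjectured that all FSEPs over Hilbertian fields are solvable. Theorem \ref{all} confirms this for $\Quot(\Z\T)$, which is Hilbertian by \cite[Proposition 4.3]{FP13}.

\end{document}
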